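\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cT}{\mathsf{T}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cD}{\mathsf{D}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\fgmod}{\operatorname{\mathsf{mod}}}
\newcommand{\tors}{\operatorname{\mathsf{tors}}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\Rhat}{R^{\wedge}}
\newcommand{\unit}{\mathbf{1}}
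\newcommand{\kos}{/\!\!/}
\newcommand{\op}{\mathrm{op}}
\newcommand{\colim}{\varinjlim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\hocolim}{hocolim}

\title[Dualizable torsion objects via Krull's theorem]
{Dualizable torsion and complete objects via Krull's intersection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a graded-commutative Noetherian ring $R$ act on a rigidly-compactly
generated tensor-triangulated category, with finitely generated Hom-modules
between compact objects. Maillard and Šťovíček proved that the dualizable
objects which are torsion with respect to an ideal of $R$ have finitely
generated Hom-modules over the completed ring, and that their category can be
reconstructed from the compact torsion objects. In the presence of a strong
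generator, they also proved strong generation and two representability
theorems. We give short proofs of all these results in the same generality. The
common ingredient is that phantom maps between dualizable torsion objects
vanish, by Krull's intersection theorem. The argument also shows that
completion does not increase the generation time of a strong generator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tensor-triangular geometry \cite{Bal05} treats a small tensor-triangulated
category much like a commutative ring, and so it calls for an analogue of adic
completion. Work of Benson, Iyengar, Krause and Pevtsova \cite{BIKP24}, Balmer
and Sanders \cite{BS24}, and Naumann, Pol and Ramzi \cite{NPR24} points to the
category of dualizable objects among the complete ones, or equivalently among
the torsion ones; see \cite{HN26,BKV26} for recent uses. Maillard and Šťovíček
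\cite{MS25} described this category under a Noetherian hypothesis. The purpose
of this article is to give simpler proofs of the four theorems stated in their
introduction, which appear below in the same order.

\subsection{The setting}\label{subsec:setting}

Throughout, $\cT$ is a rigidly-compactly generated tensor-triangulated category
and $R$ is a graded-commutative Noetherian ring acting through a homomorphism
$R\to\End(\unit)$. We assume that $\cT$ is \emph{Noetherian}: the graded module
$\Hom(c,d)$ is finitely generated over $R$ for all compact objects
$c,d\in\cT^c$. We fix a homogeneous ideal $\ida\subset R$. We write $\Rhat$ for
the $\ida$-adic completion of $R$, and $\Gamma$ and $\Lambda$ for the
$\ida$-torsion and $\ida$-completion functors of $\cT$. The categories of
compact and of dualizable objects of $\Gamma\cT$, and its tensor unit, are
denoted by
\[
  \cC=(\Gamma\cT)^c,\qquad \cD=(\Gamma\cT)^d,\qquad e=\Gamma\unit .
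\]
The functor $\Lambda$ identifies $\cD$ with the category $(\Lambda\cT)^d$ of
dualizable complete objects.

\subsection{The reconstruction results}

The first theorem compares the completion of the category with that of the ring.

\begin{mainresult}[see Theorem~\ref{thm:completion}]\label{main:A}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The ring $\Rhat$ acts canonically on $\cD$ and on $(\Lambda\cT)^d$, and
their Hom-modules are finitely generated over $\Rhat$.
\item For $c,d\in\cT^c$, the functors $\Gamma$ and $\Lambda$ induce isomorphisms
\[
  \Hom(c,d)\otimes_R\Rhat\cong\Hom(\Gamma c,\Gamma d)
  \cong\Hom(\Lambda c,\Lambda d).
\]
\end{enumerate}
\end{mainresult}

The tensor product restricts to $\cC$, which usually has no unit. It does have
an \emph{approximate unit}: a sequence $e_1\to e_2\to\cdots$ in $\cC$ with
homotopy colimit $e$, recorded together with the resulting natural maps
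$e_m\otimes c\to c$ for $c\in\cC$. Let $h\colon\Gamma\cT\to\Mod\cC$ be the
restricted Yoneda functor and $\boxtimes$ the Day convolution on $\Mod\cC$.

\begin{mainresult}[see Theorem~\ref{thm:reconstruction}]\label{main:B}
The $\Rhat$-linear tensor-triangulated category $\cD$ is determined by the
$R$-linear triangulated category $\cC$ with its tensor product and an
approximate unit $(e_m)$. More precisely:
\begin{enumerate}[label=(\alph*)]
\item $h$ restricts to an $\Rhat$-linear symmetric monoidal equivalence from
$\cD$ to the category of dualizable objects of $(\Mod\cC,\boxtimes)$.
\item A diagram $\tau=(x\to y\to z\to\Sigma x)$ in $\cD$ satisfies
$h(\tau)\cong\colim_m h(e_m\otimes\tau)$, and it is a distinguished triangle if
and only if every $e_m\otimes\tau$ is a distinguished triangle in $\cC$.
\end{enumerate}
\end{mainresult}

Let $\tors R$ be the category of finitely generated $R$-modules annihilated by
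a power of $\ida$, and let $\Fun_R$ denote categories of graded $R$-linear
functors.

\begin{mainresult}[see Theorem~\ref{thm:pairing}]\label{main:C}
If $\cT^c$ has a strong generator, then $\Hom$ induces fully faithful functors
\[
  \cD\to\Fun_R(\cC^{\op},\tors R)
  \quad\text{and}\quad
  \cC^{\op}\to\Fun_R(\cD,\tors R),
\]
whose essential images consist of the cohomological and of the homological
functors, respectively.
\end{mainresult}

\subsection{The generation result}

We write $\thick^n(g)$ for the objects built from $g$ using shifts, finite
sums, summands and at most $n$ cones.

\begin{mainresult}[see Theorems~\ref{thm:generation} and~\ref{thm:characterization}]
\label{main:D}
Suppose that $\cT^c=\thick^n(g)$.
\begin{enumerate}[label=(\alph*)]
\item We have $\cD=\thick^n(\Gamma g)$ and $(\Lambda\cT)^d=\thick^n(\Lambda g)$.
\item An object $x\in\Lambda\cT$ is dualizable if and only if $\Hom(c,x)$ is
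finitely generated over $\Rhat$ for every $c\in\cT^c$.
\end{enumerate}
\end{mainresult}

In part~(a), the bound obtained in \cite[\S5.1]{MS25} is $2n+1$. With the bound
$n$, we see that the Rouquier dimension of $\cD$ is at most that of $\cT^c$.

\subsection{The method and earlier work}

Call a map \emph{phantom} if its composite with every map from an object of
$\cC$ is zero. A map vanishing on the Koszul object $x\kos r^m$ is divisible by
$r^m$. Once the Hom-modules of $\cD$ are known to be finitely generated over
$\Rhat$, Krull's intersection theorem therefore shows that $\cD$ contains no
non-zero phantom maps (Theorem~\ref{thm:key}). This statement is the
faithfulness of $h$, which \cite{MS25} obtains from Mittag-Leffler systems and
iterated completions. We use it twice more.
\begin{enumerate}
\item Comparing a candidate triangle with a distinguished one is a lifting
problem. Its obstruction is a single map in $\cD$, and the condition in
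Theorem~\ref{main:B}(b) makes that map phantom. This replaces the study of
$\Ext^1$ in functor categories in \cite[\S4.4]{MS25}.
\item Any $x\in\cD$ receives a map from an object of $\thick^n(\Gamma g)$ whose
cofibre map is phantom, so the map splits. This replaces the bounds on
generation by infinite coproducts in \cite[\S\S2.6, 5.1]{MS25}.
\end{enumerate}
Theorem~\ref{main:A}(b) follows from Krull's theorem as well, and the action of
$\Rhat$ comes from division with remainder in a power series ring. Thus we need
no derived limits, no cosupport, and no structure theory of derived complete
modules. No result of \cite{MS25} is assumed. We do not reprove its auxiliary
results, such as the cohomological description of the complete objects.

Several ingredients are borrowed. From \cite{MS25} we keep the dualizability
criterion of Lemma~\ref{lem:dualizable}, the use of Nakayama's lemma along
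Koszul objects (adapted there from \cite{BIKP24}), the description of the
dualizable modules in Proposition~\ref{prop:image}, and the deduction of
Theorem~\ref{main:C} from a representability theorem. The equations in
Lemma~\ref{lem:division} and their link with power series come from
Positselski's treatment of contramodules \cite{Pos17}. The role of phantom maps
in completing a triangulated category was emphasized by Krause \cite{Kra20}.
Lemma~\ref{lem:approximation} is due to Bondal and Van den Bergh \cite{BvdB03}
and Rouquier \cite{Rou08}, and to Letz \cite{Let23} in the graded case; we
include a proof.

\subsection{Outline of the article}

\begin{itemize}
\item Section~\ref{sec:prelim} lists the standard facts that we assume.
\item Section~\ref{sec:homs} establishes finite generation and the vanishing of
phantom maps, and proves Theorem~\ref{main:A}.
\item Section~\ref{sec:reconstruction} proves Theorem~\ref{main:B}.
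\item Section~\ref{sec:strong} proves Theorems~\ref{main:C} and~\ref{main:D}.
\end{itemize}

\section{Preliminaries on completion and torsion}\label{sec:prelim}

\subsection{Graded rings}\label{subsec:rings}

Rings, modules, completions and linear functors are graded, and elements are
homogeneous. We write $\Hom(x,y)=\bigoplus_i\Hom^0(x,\Sigma^iy)$, and we
suppress degree shifts in exact sequences of modules. If $t$ is a variable of
even degree $d$, the degree $j$ part of $M[[t]]$ consists of all series
$\sum_{n\ge0}f_nt^n$ with $f_n\in M^{j-nd}$.

Let $r_1,\dots,r_k$ be the squares of a set of generators of $\ida$. They have
even degree, and the ideal they generate contains $\ida^{k+1}$. We use the
following facts from \cite[\S8]{Mat86}; the proofs apply in the graded setting
on working with homogeneous elements.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C:flat} The ring $\Rhat$ is Noetherian and flat over $R$, and
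$\Rhat/\ida^n\Rhat=R/\ida^n$.
\item\label{C:krull} (Krull) If $M$ is a finitely generated $\Rhat$-module, then
$\bigcap_n\ida^nM=0$. In particular, $M=\ida M$ implies $M=0$.
\item\label{C:series} We have
$\Rhat\cong R[[t_1,\dots,t_k]]/(t_1-r_1,\dots,t_k-r_k)$, where $|t_i|=|r_i|$.
\end{enumerate}
By \ref{C:flat}, an $R$-module annihilated by a power of $\ida$ is an
$\Rhat$-module in a unique way, and any $R$-linear map from an $\Rhat$-module
into it is $\Rhat$-linear.

\subsection{Torsion and complete objects}

An object $x$ lies in $\Gamma\cT$ if each element of $\Hom(c,x)$ is annihilated
by a power of $\ida$, for every $c\in\cT^c$. The following is standard; see
\cite[\S3.3]{HPS97}, \cite[\S\S6, 8]{BIK08} and \cite[\S\S2--3]{BIKP24}.
\begin{enumerate}[label=(T\arabic*)]
\item The subcategory $\Gamma\cT$ is a localizing tensor ideal. It is compactly
generated, and $\cC=\cT^c\cap\Gamma\cT$.
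\item The right adjoint of its inclusion is $\Gamma\cong e\otimes-$. The
category $\Gamma\cT$ is tensor-triangulated with unit $e$ and an internal Hom
$[-,-]$, and $\Gamma\colon\cT\to\Gamma\cT$ is an $R$-linear exact monoidal
functor.
\item\label{T:complete} The functors $\Lambda$ and $\Gamma$ restrict to mutually
inverse $R$-linear tensor-triangulated equivalences $\Gamma\cT\simeq\Lambda\cT$.
Moreover $\Lambda\Gamma\cong\Lambda$, and $\Hom(c,x)\cong\Hom(\Gamma c,\Gamma x)$
for $c\in\cT$ and $x\in\Lambda\cT$.
\end{enumerate}
In view of \ref{T:complete}, we work in $\Gamma\cT$. A compact object $c$ of
$\cT$ lies in $\cC$ exactly when a power of $\ida$ annihilates $\id_c$. That
power then annihilates $\Hom(c,-)$ and the identity of the dual $c^\vee$. So
$\cC$ is closed under duals. As $\Gamma$ is monoidal, we have
$\cC\subset\Gamma(\cT^c)\subset\cD$.

\subsection{Modules and phantom maps}

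Let $\Mod\cC$ be the category of $R$-linear functors $\cC^{\op}\to\Mod R$, and
put $h(x)=\Hom(-,x)|_{\cC}$. A map $f$ in $\Gamma\cT$ is phantom if $h(f)=0$.
Since $\cC$ generates $\Gamma\cT$, the functor $h$ reflects isomorphisms.

If $x=\hocolim x_m$ is a sequential homotopy colimit in $\Gamma\cT$, then
$h(x)=\colim h(x_m)$, and every compatible family of maps $x_m\to y$ extends to
$x$ \cite[\S2.2]{HPS97}. Also $x\otimes y\cong\hocolim(x_m\otimes y)$, because
$-\otimes y$ is exact and preserves coproducts.

\subsection{Recognizing dualizable objects}

\begin{lemma}\label{lem:dualizable}
An object $x\in\Gamma\cT$ lies in $\cD$ if and only if $c\otimes x\in\cC$ for
all $c\in\cC$. In particular, $\cD$ is a thick subcategory of $\Gamma\cT$.
\end{lemma}

\begin{proof}
If $x\in\cD$, then $\Hom(c\otimes x,-)\cong\Hom(c,[x,e]\otimes-)$ preserves
coproducts in $\Gamma\cT$, so $c\otimes x\in\cC$. For the converse, consider the
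canonical map $\nu_y\colon[x,e]\otimes y\to[x,y]$. It is invertible when $y$ is
dualizable \cite[III.1.3]{LMS86}, hence when $y\in\cC$. For $c\in\cC$, both
$\Hom(c,[x,e]\otimes y)$ and $\Hom(c,[x,y])\cong\Hom(c\otimes x,y)$ are
homological and preserve coproducts as functors of $y$. Therefore $h(\nu_y)$,
and with it $\nu_y$, is invertible for all $y\in\Gamma\cT$.
\end{proof}

\section{Homomorphisms between dualizable objects}\label{sec:homs}

\subsection{Koszul induction}

For $r\in R$ of even degree $d$, choose a triangle
$K(r)\to\unit\xrightarrow{r}\Sigma^d\unit\to\Sigma K(r)$ and put
$x\kos r=K(r)\otimes x$. This is a shift of the usual Koszul object. An
$R$-linear cohomological functor $H$ yields an exact sequence
\begin{equation}\label{eq:koszul}
  H(x)\xrightarrow{\,r\,}H(x)\longrightarrow H(x\kos r)\longrightarrow
  H(x)\xrightarrow{\,r\,}H(x),
\end{equation}
whose second map is restriction along $x\kos r\to x$. In particular, $r^2$
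annihilates the identity of $K(r)$. Hence
$K(r_1^{m_1})\otimes\dots\otimes K(r_k^{m_k})\in\cC$ for all $m_i\ge1$. We write
$K_m$ for this object when all $m_i$ equal $m$.

\begin{lemma}[Koszul induction]\label{lem:induction}
Let $\cS$ be $\cT^c$ or $\cD$. Consider a property of isomorphism classes of
objects of $\cS$ which holds on $\cC$. Suppose that, for each
$r\in\{r_1,\dots,r_k\}$, it holds for $x$ whenever it holds for all $x\kos r^m$
with $m\ge1$. Then it holds on $\cS$.
\end{lemma}

\begin{proof}
For $x\in\cS$, consider the objects
$K(r_i^{m_i})\otimes\dots\otimes K(r_1^{m_1})\otimes x$ of $\cS$. For $i=k$ they
lie in $\cC$, by Lemma~\ref{lem:dualizable} in the case $\cS=\cD$. Now use
descending induction on $i$.
\end{proof}

\begin{lemma}\label{lem:compact}
An object $x\in\cD$ lies in $\cC$ if and only if a power of $\ida$ annihilates
$\id_x$.
\end{lemma}

\begin{proof}
Only sufficiency needs proof. If $\ida^m\id_x=0$, then $r_i^m$ acts by zero on
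every object $y\otimes x$, so $K(r_i^m)\otimes y\otimes x\to y\otimes x$ is a
split epimorphism. Hence $x$ is a summand of $K_m\otimes x\in\cC$.
\end{proof}

Approximate units are provided by the usual Koszul telescope \cite{GM95}.

\begin{lemma}\label{lem:unit}
There is a sequence $K_1\to K_2\to\cdots$ with homotopy colimit $e$.
\end{lemma}

\begin{proof}
For $r=r_i$ of degree $d$, complete $\id_\unit$ and
$r\colon\Sigma^{md}\unit\to\Sigma^{(m+1)d}\unit$ to a map from the triangle
defining $K(r^m)$ to the one defining $K(r^{m+1})$. Tensor with
$y\in\Gamma\cT$, apply $h$ and take the colimit over $m$. The colimit of $h(y)$
along multiplication by $r$ is zero, so $\colim_m h(K(r^m)\otimes y)\cong h(y)$.
Apply this to each $r_i$ in turn. As the diagonal is cofinal in $\mathbb{N}^k$,
we get $\colim_m h(K_m\otimes e)\cong h(e)$. Thus the maps
$K_m\cong K_m\otimes e\to e$ extend to a map $\hocolim K_m\to e$ which $h$
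inverts.
\end{proof}

From now on, $(e_m)$ is any approximate unit, with cocone
$\iota_m\colon e_m\to e$. Every $x\in\cD$ is then the homotopy colimit of the
sequence $(e_m\otimes x)$ in $\cC$.

\subsection{The action of the completed ring}

\begin{lemma}\label{lem:division}
Let $x,y\in\Gamma\cT$ and $M=\Hom(x,y)$, and let $r\in\ida$ have even degree
$d$. For any elements $f_n\in M^{j-nd}$, the equations
\begin{equation}\label{eq:system}
  z_n=f_n+rz_{n+1}\qquad(n\ge0)
\end{equation}
have a unique solution with $z_n\in M^{j-nd}$. Equivalently, for a variable $t$
of degree $d$, the natural map $M\to M[[t]]/(t-r)M[[t]]$ is bijective.
\end{lemma}

\begin{proof}
Put $x'=\bigoplus_{n\ge0}\Sigma^{nd}x$, so that $\Hom(x',y)=M[[t]]$. Let
$\sigma\colon x'\to x'$ send each summand to the next one by $r$. For $c\in\cC$,
the operator $\sigma$ is nilpotent on $\Hom(c,x')$. So $h(1-\sigma)$ is
invertible, and hence so is $1-\sigma$. On $\Hom(x',y)$ it induces
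$(z_n)\mapsto(z_n-rz_{n+1})$, which proves the first claim. For the second,
\eqref{eq:system} says that
$\sum_nf_nt^n=z_0+(t-r)\sum_nz_{n+1}t^n$.
\end{proof}

\begin{proposition}\label{prop:action}
The homomorphism $R\to\End(e)$ extends to a ring homomorphism
$\Rhat\to\End(e)$. Consequently, $\Gamma\cT$ is $\Rhat$-linear.
\end{proposition}

\begin{proof}
Put $E=\End(e)$. As in the previous proof, each $E[[t_1,\dots,t_i]]$ is of the
form $\Hom(x,e)$, where $x$ is a coproduct of shifts of $e$. Applying
Lemma~\ref{lem:division} to one variable at a time shows that the ring
homomorphism
\[
  E\longrightarrow E[[t_1,\dots,t_k]]/(t_1-r_1,\dots,t_k-r_k)
\]
is bijective. By \ref{C:series}, its target receives a homomorphism of
$R$-algebras from $\Rhat$. Finally, $E$ acts on $\Gamma\cT$ because $e$ is the
tensor unit.
\end{proof}

\begin{lemma}\label{lem:nakayama}
With $M$ and $r$ as in Lemma~\ref{lem:division}, if $M/rM$ is finitely
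generated over $\Rhat$, then so is $M$.
\end{lemma}

\begin{proof}
Choose a finitely generated free $\Rhat$-module $P$ and a map
$\pi\colon P\to M$ which is surjective modulo $r$. Given $z_0\in M$, choose
successively $p_n\in P$ and $z_{n+1}\in M$ with $z_n=\pi(p_n)+rz_{n+1}$. Since
$P$ is complete, we can form $z'_n=\pi\big(\sum_{i\ge0}r^ip_{n+i}\big)$. These
elements solve the same equations, so $z_0=z_0'$ by Lemma~\ref{lem:division}.
Thus $\pi$ is surjective.
\end{proof}

\subsection{Finiteness and the vanishing of phantom maps}

\begin{definition}
An object $y\in\Gamma\cT$ is \emph{cofinite} if $\Hom(c,y)$ is finitely
generated over $R$ for every $c\in\cC$.
\end{definition}

Every $y\in\cD$ is cofinite. Indeed,
$\Hom(c,y)\cong\Hom(\unit,c^\vee\otimes y)$, the object $c^\vee\otimes y$ is
compact by Lemma~\ref{lem:dualizable}, and $\cT$ is Noetherian.

\begin{theorem}\label{thm:key}
Let $x\in\cD$ and let $y$ be cofinite. Then $\Hom(x,y)$ is finitely generated
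over $\Rhat$ and contains no non-zero phantom map.
\end{theorem}

\begin{proof}
Fix $y$ and use Koszul induction on $x$. Both assertions hold for $x\in\cC$ by
definition. Suppose that they hold for all $x\kos r^m$, and put $M=\Hom(x,y)$.
By \eqref{eq:koszul}, restriction gives $\Rhat$-linear embeddings
\[
  M/r^mM\hookrightarrow\Hom(x\kos r^m,y).
\]
Taking $m=1$, we see that $M/rM$ is finitely generated, and hence so is $M$ by
Lemma~\ref{lem:nakayama}. A phantom map $f\in M$ restricts to a phantom map on
each $x\kos r^m$, and that restriction is zero. So $f\in\bigcap_mr^mM$, which
vanishes by \ref{C:krull}.
\end{proof}

\subsection{Completion of Hom-modules}

\begin{theorem}\label{thm:completion}
The homomorphism $\Rhat\to\End(e)$ of Proposition~\ref{prop:action} is the only
ring homomorphism extending $R\to\End(e)$, and the Hom-modules of $\cD$ are
finitely generated over $\Rhat$. For $c,d\in\cT^c$, the $\Rhat$-linear map
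\[
  \varphi_c\colon\Hom(c,d)\otimes_R\Rhat\longrightarrow\Hom(\Gamma c,\Gamma d)
\]
induced by $\Gamma$ is bijective.
\end{theorem}

\begin{proof}
Finite generation is part of Theorem~\ref{thm:key}. Two extensions of
$R\to\End(e)$ agree modulo each $\ida^n\End(e)$ by \ref{C:flat}, so they are
equal by \ref{C:krull}.

Fix $d$ and write $\varphi\colon A\to B$ for the natural transformation in the
statement. Both $A$ and $B$ are cohomological functors on $\cT^c$, since $\Rhat$
is flat, and their values are finitely generated over $\Rhat$. If $c\in\cC$,
then $\Hom(c,d)$ is annihilated by a power of $\ida$ and isomorphic to
$\Hom(c,\Gamma d)$, so $\varphi_c$ is bijective. For the Koszul induction,
suppose that $\varphi$ is bijective on all $c\kos r^m$. We compare the sequences
\eqref{eq:koszul} for $A$ and $B$.

An element of $\ker\varphi_c$ restricts to zero in each $A(c\kos r^m)$. It
therefore lies in $\bigcap_mr^mA(c)=0$, so $\varphi_c$ is injective.

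Now let $b\in B(c)$. Its restriction to $c\kos r$ is $\varphi(a')$ for some
$a'\in A(c\kos r)$. The image of $a'$ under the connecting map
$A(c\kos r)\to A(c)$ lies in $\ker\varphi_c=0$. Hence $a'$ is the restriction of
some $a\in A(c)$, and then $b-\varphi_c(a)\in rB(c)$. So the cokernel $Q$ of
$\varphi_c$ satisfies $Q=rQ$, and $Q=0$ by \ref{C:krull}.
\end{proof}

Together with \ref{T:complete}, this proves Theorem~\ref{main:A}.

\section{Recovering the dualizable objects from the compact ones}
\label{sec:reconstruction}

\subsection{The linear structure}

Each value of a module $F\in\Mod\cC$ is annihilated by a power of $\ida$. By
\S\ref{subsec:rings}, the category $\Mod\cC$ and the functor $h$ are therefore
$\Rhat$-linear.

\begin{proposition}\label{prop:faithful}
The restriction of $h$ to $\cD$ is fully faithful.
\end{proposition}

\begin{proof}
It is faithful by Theorem~\ref{thm:key}. For $x,y\in\cD$, we have
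$h(x)=\colim h(e_m\otimes x)$ with $e_m\otimes x\in\cC$. By Yoneda's lemma, a map
$h(x)\to h(y)$ is a compatible family of maps $e_m\otimes x\to y$. Such a family
extends to the homotopy colimit $x$, so $h$ is full.
\end{proof}

\subsection{The monoidal structure}\label{subsec:monoidal}

The category $\Mod\cC$ is the free $R$-linear cocompletion of $\cC$
\cite[Theorem~4.51]{Kel05}. That is, functors on $\Mod\cC$ which preserve
colimits, and natural transformations between them, are determined by and can be
prescribed on the representable modules. Hence $\otimes$ extends, with its
associativity and symmetry constraints, to a product $\boxtimes$ which preserves
colimits in each variable. This is the Day convolution; compare
\cite{BKS20,BKV26}. For $c\in\cC$ we have
\begin{equation}\label{eq:day}
  h(c)\boxtimes F\cong F(c^\vee\otimes-),
\end{equation}
since both sides preserve colimits in $F$ and send $h(c')$ to $h(c\otimes c')$.

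Tensoring maps $c\to x$ and $c'\to y$ defines a natural map
\[
  \mu_{x,y}\colon h(x)\boxtimes h(y)\longrightarrow h(x\otimes y)
  \qquad(x,y\in\Gamma\cT),
\]
which respects associativity and symmetry. It is invertible for $x,y\in\cC$.
Both sides turn sequential homotopy colimits in either variable into colimits.
So $\mu_{x,y}$ is invertible whenever $x$ and $y$ are homotopy colimits of
sequences in $\cC$, and in particular for $x,y\in\cD$.

The isomorphisms $h(e)\boxtimes h(c)\cong h(e\otimes c)\cong h(c)$ extend to a
natural isomorphism $h(e)\boxtimes F\cong F$. The axioms for a unit hold because
they hold on representable modules. Thus $(\Mod\cC,\boxtimes,h(e))$ is a
symmetric monoidal category, and $h|_{\cD}$ is strong symmetric monoidal.

\begin{proposition}\label{prop:image}
The following are equivalent for $F\in\Mod\cC$:
\begin{enumerate}[label=(\roman*)]
\item $F\cong h(x)$ for some $x\in\cD$;
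\item $F$ is dualizable;
\item $h(c)\boxtimes F$ is representable for every $c\in\cC$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Strong monoidal functors preserve dualizable objects.

(ii)$\Rightarrow$(iii). The functor
$\Hom(h(c)\boxtimes F,-)\cong(F^\vee\boxtimes-)(c)$ preserves colimits. So
$h(c)\boxtimes F$ is finitely generated projective, and it is representable
because idempotents split in $\cC$.

(iii)$\Rightarrow$(i). By Yoneda's lemma, the sequence $h(e_m)\boxtimes F$ is
the image of a sequence in $\cC$. Its homotopy colimit $x$ satisfies
$h(x)\cong h(e)\boxtimes F\cong F$. For $c\in\cC$, we get
$h(c\otimes x)\cong h(c)\boxtimes F\cong h(c')$ with $c'\in\cC$. This
isomorphism comes from a map $c'\to c\otimes x$, which is then invertible. Hence
$x\in\cD$ by Lemma~\ref{lem:dualizable}.
\end{proof}

\subsection{The triangulated structure}

\begin{proposition}\label{prop:triangles}
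A diagram $\tau=(x\xrightarrow{u}y\xrightarrow{v}z\xrightarrow{w}\Sigma x)$ in
$\cD$ is a distinguished triangle if and only if $e_m\otimes\tau$ is a
distinguished triangle for every $m$.
\end{proposition}

\begin{proof}
Necessity is the exactness of $e_m\otimes-$. For sufficiency, complete $u$ to a
distinguished triangle
$\tau'=(x\xrightarrow{u}y\xrightarrow{v'}z'\xrightarrow{w'}\Sigma x)$ in $\cD$.
It is enough to find $\phi\colon z\to z'$ with
\begin{equation}\label{eq:comparison}
  \phi v=v'\quad\text{and}\quad w'\phi=w.
\end{equation}
Indeed, $h(\tau)=\colim h(e_m\otimes\tau)$ is part of a long exact sequence. So
$h(\phi)$ is invertible by the five lemma, and $\tau\cong\tau'$.

The internal Hom of two objects of $\cD$ lies in $\cD$, so we can form a
distinguished triangle
\[
  [z,z']\xrightarrow{\ \alpha\ }[y,z']\oplus[z,\Sigma x]
  \xrightarrow{\ \gamma\ }q\longrightarrow\Sigma[z,z']
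\]
in $\cD$, where $\alpha$ is given by precomposition with $v$ and postcomposition
with $w'$. The pair $(v',w)$ is adjoint to a map
$\beta\colon e\to[y,z']\oplus[z,\Sigma x]$. A solution of \eqref{eq:comparison}
is the same as a lift of $\beta$ through $\alpha$. So we must show that
$\gamma\beta=0$.

The distinguished triangles $e_m\otimes\tau$ and $e_m\otimes\tau'$ have the same
first map. Hence there is $\phi_m\colon e_m\otimes z\to e_m\otimes z'$ with
$\phi_m(e_m\otimes v)=e_m\otimes v'$ and $(e_m\otimes w')\phi_m=e_m\otimes w$.
The map $\psi_m=(\iota_m\otimes z')\phi_m\colon e_m\otimes z\to z'$ satisfies
\[
  \psi_m(e_m\otimes v)=\iota_m\otimes v'
  \quad\text{and}\quad w'\psi_m=\iota_m\otimes w .
\]
This says that its adjoint $e_m\to[z,z']$ lifts $\beta\iota_m$ through $\alpha$.
Thus $\gamma\beta\iota_m=0$ for all $m$. Since $h(e)=\colim h(e_m)$, the map
$\gamma\beta\colon e\to q$ is phantom, and it vanishes by
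Theorem~\ref{thm:key}.
\end{proof}

\begin{theorem}\label{thm:reconstruction}
The functor $h$ is an $\Rhat$-linear tensor-triangulated equivalence from $\cD$
to the following category, which depends only on $\cC$, its tensor product and
its approximate unit. The objects are the dualizable objects of
$(\Mod\cC,\boxtimes)$, and the suspension is the degree shift. The distinguished
triangles are the diagrams $\theta$ such that each $h(e_m)\boxtimes\theta$ is
isomorphic to the image of a distinguished triangle of $\cC$.
\end{theorem}

\begin{proof}
The category $\Mod\cC$, its action of $\Rhat$ and the product $\boxtimes$ were
defined in terms of $(\cC,\otimes)$. The unit is $\colim h(e_m)$, and on $h(c)$
its constraint is the colimit of the maps induced by $e_m\otimes c\to c$.
Propositions~\ref{prop:faithful} and~\ref{prop:image} give the monoidal
equivalence. As $h(e_m)\boxtimes h(\tau)\cong h(e_m\otimes\tau)$,
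Proposition~\ref{prop:triangles} identifies the triangles.
\end{proof}

This proves Theorem~\ref{main:B}.

\begin{remark}
Conversely, Lemma~\ref{lem:compact} recovers $\cC$ from the $R$-linear category
$\cD$ and the ideal $\ida$. In \cite[Corollary~4.3]{MS25}, and again in the last
theorem of \cite[\S4]{MS25}, the objects of $\cC$ are described instead as those
$x$ for which $\Hom(x,-)$ preserves all direct limits that exist in $\cD$. That
description is not among the four theorems above, and it cannot hold in general,
because it does not refer to $\ida$. Let $\cT$ be the derived category of
$R=\mathbb{Z}_p$. For both $\ida=(0)$ and $\ida=(p)$,
Theorems~\ref{main:A} and~\ref{main:D} show that $\Gamma\colon\cT^c\to\cD$ is an
$R$-linear equivalence. The image of $\unit$ lies in $\cC$ in the first case but
not in the second.
\end{remark}

\section{Strong generators and representability}\label{sec:strong}

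\subsection{Approximating cohomological functors}

For an object $g$ of a triangulated category, $\thick^0(g)$ consists of the
summands of finite sums of shifts of $g$. Inductively, $\thick^{n+1}(g)$ consists
of the summands of cones of maps from $\thick^0(g)$ to $\thick^n(g)$.
Interchanging source and target gives the same classes \cite[\S2.2]{BvdB03}, so
they do not change on passing to the opposite category. The object $g$ is a
\emph{strong generator} if some $\thick^n(g)$ is the whole category.

\begin{lemma}\label{lem:approximation}
Let $A$ be a graded-commutative Noetherian ring and $\cS$ an $A$-linear
triangulated category with finitely generated Hom-modules. Let $g\in\cS$, and
let $H\colon\cS^{\op}\to\fgmod A$ be an $A$-linear cohomological functor with
finitely generated values.
\begin{enumerate}[label=(\alph*)]
\item For each $n\ge0$, there are $p\in\thick^n(g)$ and
$\xi\colon\Hom(-,p)\to H$ such that $\xi$ is surjective on all objects of
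$\thick^n(g)$.
\item If $\cS$ has a strong generator and split idempotents, then $H$ is
representable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $n=0$, use a finite set of generators of $H(g)$. Suppose that $(p,\xi)$
works for $n$. The kernel of $\xi$ on $g$ is finitely generated. Its generators
give a map $q\to p$ with $q\in\thick^0(g)$ which is killed by $\xi$, and through
which every map from $\thick^0(g)$ to $p$ killed by $\xi$ factors. Let
$i\colon p\to p'$ be its cone. Then $p'\in\thick^{n+1}(g)$, and $\xi$ extends to
$\xi'\colon\Hom(-,p')\to H$ because $H$ is cohomological.

Surjectivity passes to summands. So it suffices to check it on an object $y$ in
a triangle $s\to y'\to y\to\Sigma s$ with $s\in\thick^0(g)$ and
$y'\in\thick^n(g)$. Given $\eta\in H(y)$, choose $f\colon y'\to p$ with
$\xi(f)=\eta|_{y'}$. The restriction of $f$ to $s$ is killed by $\xi$, hence by
$i$. So $i\circ f$ extends to a map $f'\colon y\to p'$. The difference
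$\eta-\xi'(f')$ vanishes on $y'$ and thus comes from $H(\Sigma s)$. As $\xi'$ is
surjective on $\Sigma s$, the element $\eta$ lies in the image of $\xi'$.

(b) By (a), there is an epimorphism $\xi\colon\Hom(-,p)\to H$. Its kernel is
again cohomological with finitely generated values. Applying (a) once more gives
an exact sequence $\Hom(-,q)\to\Hom(-,p)\to H\to0$. Let $i\colon p\to p'$ be the
cone of $q\to p$. Then $\Hom(-,i)=j\xi$ for some $j\colon H\to\Hom(-,p')$. Also
$\xi=\xi'\circ\Hom(-,i)$ for some $\xi'\colon\Hom(-,p')\to H$, since $H$ is
cohomological. Hence $\xi'j=\id_H$, and $H$ is a summand of a representable
functor.
\end{proof}

The lemma applies to $\cT^c$ with $A=R$. By Theorem~\ref{thm:key}, it also
applies to $\cD$ and $\cD^{\op}$ with $A=\Rhat$. Idempotents split in these
categories, because $\cT^c$ and $\cD$ are thick in $\cT$. For the rest of the
article, we assume that $\cT^c=\thick^n(g)$.

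\subsection{Generating and recognizing the dualizable objects}

\begin{theorem}\label{thm:generation}
We have $\cD=\thick^n(\Gamma g)$.
\end{theorem}

\begin{proof}
Applying the exact functor $\Gamma\colon\cT^c\to\cD$ shows that
$\cC\subset\thick^n(\Gamma g)$. Let $x\in\cD$. Lemma~\ref{lem:approximation}(a)
for $\Hom(-,x)$ yields a triangle $p\to x\to q\to\Sigma p$ in $\cD$ with
$p\in\thick^n(\Gamma g)$ and $h(p)\to h(x)$ surjective. The map $x\to q$ is then
phantom, hence zero by Theorem~\ref{thm:key}. So $x$ is a summand of $p$.
\end{proof}

\begin{theorem}\label{thm:characterization}
The following are equivalent for $y\in\Gamma\cT$:
\begin{enumerate}[label=(\roman*)]
\item $y$ is dualizable;
\item $\Hom(\Gamma c,y)$ is finitely generated over $\Rhat$ for every
$c\in\cT^c$;
\item $y$ is cofinite.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:key} gives (i)$\Rightarrow$(ii). For (ii)$\Rightarrow$(iii),
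note that if $c\in\cC$, then $\Gamma c\cong c$ and $\Rhat$ acts on $\Hom(c,y)$
through a quotient of $R$. Assume (iii). By Theorem~\ref{thm:key}, the functor
$\Hom(-,y)|_{\cD}$ has finitely generated values over $\Rhat$. By
Theorem~\ref{thm:generation} and Lemma~\ref{lem:approximation}(b), it is
represented by some $x\in\cD$. The universal map $x\to y$ is inverted by $h$, so
it is an isomorphism.
\end{proof}

Theorem~\ref{main:D} follows from these two theorems and \ref{T:complete}; for
part~(b), take $y=\Gamma x$.

\subsection{The perfect pairing}

For $c\in\cC$ and $x\in\cD$, the module $\Hom(c,x)$ lies in $\tors R$, because
$x$ is cofinite. The two functors in Theorem~\ref{main:C} are thus well defined.
They are fully faithful by Proposition~\ref{prop:faithful} and Yoneda's lemma,
and their values are cohomological and homological functors, respectively. The
next result completes the proof of Theorem~\ref{main:C}.

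\begin{theorem}\label{thm:pairing}
\leavevmode
\begin{enumerate}
\item Every $R$-linear cohomological functor $H\colon\cC^{\op}\to\tors R$ is
isomorphic to $h(x)$ for some $x\in\cD$.
\item Every $R$-linear homological functor $H\colon\cD\to\tors R$ is isomorphic
to $\Hom(c,-)$ for some $c\in\cC$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $c\in\cC$, the cohomological functor $H(c^\vee\otimes-)$ is defined on
all of $\cT^c$. By Lemma~\ref{lem:approximation}(b), it is represented by some
$c'\in\cT^c$. A power of $\ida$ annihilates $\End(c')\cong H(c^\vee\otimes c')$,
so $c'\in\cC$. Now \eqref{eq:day} gives $h(c)\boxtimes H\cong h(c')$, and
Proposition~\ref{prop:image} applies.

(2) The functor $H$ is $\Rhat$-linear by \S\ref{subsec:rings}.
Theorem~\ref{thm:generation} and Lemma~\ref{lem:approximation}(b) for
$\cD^{\op}$ give $H\cong\Hom(c,-)$ with $c\in\cD$. A power of $\ida$ annihilates
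$\End(c)\cong H(c)$, so $c\in\cC$ by Lemma~\ref{lem:compact}.
\end{proof}

\end{document}
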